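\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}{\mathcal}

\begin{document}

\title{A short proof of the scaling law for Cross-Newell zippers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the scaling law of Ercolani and
Venkataramani for grain boundaries with disclinations in the
regularized Cross-Newell model. The upper bound comes from a test
function written in one line. The lower bound, and both bounds on the
distance between the disclinations, come from a single divergence
identity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the point defects that appear where two families
of stripes meet at a sharp angle. We begin by recalling the model and
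what is known about it.
\smallskip

A stripe pattern, such as a field of convection rolls, is described
locally by a phase $\theta$ whose level curves are the stripes. Far
from threshold, the theory of Cross and Newell \cite{CN}, in the
regularized form studied in \cite{EINP}, gives the phase the energy
density
$$
(\Delta\theta)^2+(1-|\nabla\theta|^2)^2 .
$$
The first term penalizes bending of the stripes, and the second
penalizes changes in their spacing. Since $\theta$ and $-\theta$
describe the same pattern, it is natural to admit two-valued phases
\cite{EINP2}. A symmetric grain boundary can then be either a smooth
\emph{knee} or a \emph{zipper}, that is, a row of convex-concave
disclination pairs.

Ercolani and Venkataramani \cite{EV} proved that zippers are preferred
when the stripes are nearly parallel to the grain boundary. As the
period tends to infinity, the least energy per period and the distance
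between the disclinations of a pair both stay between positive
constants. Their upper bound starts from a Helmholtz problem, whose
solution is represented with Jacobi theta functions, estimated in
several regions by Laplace's method and Bessel identities, and then
corrected near the boundary. Their lower bound follows the method of
Jin and Kohn \cite{JK} and uses two vector fields built from specially
chosen cutoffs. One keeps the disclinations apart and the other keeps
them together. The model is discussed further in \cite{V}, but we know
of no other proof of the scaling law.
\medskip

Here we simplify both halves of the argument. For the upper bound, no
equation has to be solved. A dislocation is known to spread
self-similarly inside a parabola, in convection patterns \cite{MN} and
in smectic liquid crystals \cite{BM,SK}. We borrow only this scaling.
\emph{Any} smooth step spread in this way has bounded energy, and the
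chain rule is enough to check it.

For the lower bound we use the cubic vector field of \cite{JK}, with
no cutoff. By itself it gives a boundary integrand that is unbounded
below. We add to it the classical Modica-Mortola term \cite{MM} for
$|\nabla\theta|$. This makes the integrand nonnegative, and it also
penalizes disclinations that are too close. One inequality then gives
all the remaining estimates.

\section{Setup} \label{sec:setup}

We use the variational problem of \cite[Section 2]{EV}. For
$\epsilon\in(0,1]$ let
$$
l=\pi/\epsilon,\qquad k=\sqrt{1-\epsilon^2},\qquad
\mc{S}^\epsilon=(\mathbb{R}/l\mathbb{Z})\times(0,\infty).
$$
A triple $(\theta,a,\delta)$, with $a\in[0,1]$ and
$\delta\in\mathbb{R}$, is \emph{admissible} if
\begin{equation}\label{eq:bc}
\begin{gathered}
\theta=\epsilon x+ky+\delta+v\quad\text{with } v\in H^2(\mc{S}^\epsilon),\\
\theta(x,0)=0\ \text{ on } [0,al),\qquad
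\theta_y(x,0)=0\ \text{ on } [al,l).
\end{gathered}
\end{equation}
In particular $v$ is $l$-periodic in $x$. Boundary values are
understood as traces. The disclinations sit at the ends of the Neumann
interval $[al,l)$. The energy is
$$
\mc{F}^\epsilon[\theta;a,\delta]=\iint_{\mc{S}^\epsilon}
\left\{(\Delta\theta)^2+m^2\right\}dx\,dy,
$$
where
\begin{equation}\label{eq:m}
m=1-|\nabla\theta|^2=-2\epsilon v_x-2kv_y-|\nabla v|^2 .
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
There is a constant $E_0$ such that, for every $\epsilon\in(0,1]$,
some admissible triple has $\mc{F}^\epsilon[\theta;a,\delta]\le E_0$.
\end{theorem}

The proof is in Section~\ref{sec:upper}.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\epsilon\in(0,1]$, let $(\theta,a,\delta)$ be admissible, and put
$b=(1-a)/\epsilon$. Then $b>0$ and
\begin{equation}\label{eq:main}
\mc{F}^\epsilon[\theta;a,\delta]\ \ge\
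\frac{\pi}{6}\left(2b+\frac1{b^2}\right)-\pi\epsilon .
\end{equation}
In particular, $\mc{F}^\epsilon[\theta;a,\delta]\ge\pi/4$ whenever
$\epsilon\le1/4$. Moreover, there are absolute constants
$0<\alpha_1<\alpha_2$ such that
$\mc{F}^\epsilon[\theta;a,\delta]\le E_0$ implies
$$
1-\alpha_2\epsilon<a<1-\alpha_1\epsilon .
$$
\end{theorem}

The proof is in Section~\ref{sec:lower}. Applied to a minimizer
$(\theta^\epsilon,a^\epsilon,\delta^\epsilon)$, these two statements
give Theorems 2.1 and 2.2 of \cite{EV} in full, with $E_1=\pi/4$ and
$\epsilon_0=1/4$ in the notation used there. We neither use nor prove
the existence of minimizers. It is also remarked in \cite{EV} that a
fixed amount of energy lies next to the disclination pair. We deduce
this at the end, in Corollary~\ref{cor:core}.

\section{Upper bound} \label{sec:upper}

\subsection{The test function}

Fix smooth functions $g$ and $\chi$ on $\mathbb{R}$ such that
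$g(s)=\pm\pi/2$ for $\pm s\ge1/2$, $\chi=1$ on $[-1/2,1/2]$, and
$\chi$ is supported in $(-1,1)$. Let $r=r(y)=(1+y^2)^{1/4}$. For
$|x|\le l/2$ and $y\ge0$ define
\begin{equation}\label{eq:test}
v(x,y)=\chi(\epsilon^2y)\left[g\!\left(\frac xr\right)-\epsilon x\right]
-ky\,\chi(x)\chi(y).
\end{equation}
The first term spreads a step of height $\pi$ over a parabola. The
second enforces the Neumann condition.

The function $v$ vanishes for $y\ge\epsilon^{-2}$. For
$y\le\epsilon^{-2}$ we have
\begin{equation}\label{eq:r}
1\le r\le 2^{1/4}/\epsilon<l/2 .
\end{equation}
Hence $v=-\epsilon\chi(\epsilon^2y)(x\mp l/2)$ near $x=\pm l/2$, and
$v$ extends to a smooth $l$-periodic function. Put
$\tilde\theta=\epsilon x+ky+v$. Since $r(0)=1$ and $r'(0)=0$,
$$
\tilde\theta(x,0)=g(x),\qquad \tilde\theta_y(x,0)=k(1-\chi(x))
\qquad\text{for } |x|\le l/2 .
$$
Also $\tilde\theta(x+l,y)=\tilde\theta(x,y)+\pi$. So on $y=0$ we have
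$\tilde\theta=\pi/2$ for $\frac12\le x\le l-\frac12$, and
$\tilde\theta_y=0$ for $|x-l|\le\frac12$. Therefore
$\theta(x,y)=\tilde\theta(x+\frac12,y)-\frac\pi2$ is admissible, with
$al=l-1$ and $\delta=(\epsilon-\pi)/2$. It has the same energy as
$\tilde\theta$.

\subsection{Energy estimates}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Below, $C$ denotes constants that depend only on $g$ and $\chi$. On
the rectangle $R=\{|x|\le l/2,\ 0\le y\le\epsilon^{-2}\}$ define
$$
\lambda=1/r\ \text{ where } |x|\le r,\qquad
\lambda=\epsilon\ \text{ where } |x|>r .
$$
By \eqref{eq:r}, $\epsilon/2\le\lambda\le1$. We claim that $f=v$
satisfies
\begin{equation}\label{eq:scale}
|f|\le C,\qquad |f_x|\le C\lambda,\qquad
|f_y|+|f_{xx}|+|f_{yy}|\le C\lambda^2\qquad\text{on } R .
\end{equation}
These bounds are preserved by sums and products, so it suffices to
check them for the pieces of \eqref{eq:test}. They hold for
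$\epsilon x$ and $\chi(\epsilon^2y)$ because $|\epsilon x|\le\pi/2$
and $\epsilon\le2\lambda$. They hold for $y\chi(x)\chi(y)$ because
$\lambda\ge1/2$ on its support. Finally, $g(x/r)$ is locally constant
where $|x|>r$. Where $|x|\le r$, the function $s=x/r$ has
$$
s_x=\lambda,\qquad s_{xx}=0,\qquad
|s_y|=\frac{|s|\,y}{2r^4}\le\lambda^2,\qquad
|s_{yy}|=\frac{|s|\,|3y^2-2|}{4r^8}\le\lambda^2,
$$
so the chain rule gives \eqref{eq:scale} for $g(s)$. This proves the
claim.

By \eqref{eq:m} and \eqref{eq:scale}, $|\Delta v|+|m|\le C\lambda^2$
on $R$. The energy density vanishes above $R$, so
$$
\mc{F}^\epsilon[\theta;a,\delta]\le C\iint_R\lambda^4\,dx\,dy
\le C\left(\int_0^\infty\frac{2\,dy}{(1+y^2)^{3/4}}
+\epsilon^4\cdot\frac{l}{\epsilon^{2}}\right).
$$
The last integral converges, and $\epsilon^2l=\pi\epsilon\le\pi$.
\end{proof}

\section{Lower bound} \label{sec:lower}

Let $(\theta,a,\delta)$ be admissible. We write $p=\theta_x$ and
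$q=\theta_y$, and $\|\cdot\|$ for the norm of $L^2(\mc{S}^\epsilon)$.
On the line $y=0$, the conditions \eqref{eq:bc} give
\begin{equation}\label{eq:trace}
p=0\ \text{ on } (0,al),\qquad q=0\ \text{ on } (al,l),\qquad
\int_{al}^l p\,dx=\int_0^l(\epsilon+v_x)\,dx=\pi .
\end{equation}
In particular $a<1$, that is, $b>0$.

We use the following textbook facts. Smooth functions that vanish for
large $y$ are dense in $H^1(\mc{S}^\epsilon)$ and in
$H^2(\mc{S}^\epsilon)$. The space $H^1(\mc{S}^\epsilon)$ embeds in
$L^4(\mc{S}^\epsilon)$, and its trace operator is bounded into
$L^3(0,l)$. Composition with a Lipschitz map that vanishes at the
origin preserves $H^1$ and commutes with the trace. Two Sobolev
functions have equal gradients almost everywhere on the set where they
agree.

Our first lemma lets the Laplacian control the other second
derivatives. Identities of this kind are classical
\cite[Chapter 4]{G}, and this one is also used in \cite{EV}. We
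include a proof because $\theta$ has only two weak derivatives. Write
$J(f,h)=f_xh_y-f_yh_x$.

\begin{lemma}\label{lem:hessian}
We have $\iint_{\mc{S}^\epsilon}J(p,q)=0$. Consequently,
\begin{equation}\label{eq:hessian}
\|\nabla p\|^2+\|\nabla q\|^2=\|\Delta\theta\|^2
\qquad\text{and}\qquad \|q_y-p_x\|\le\|\Delta\theta\| .
\end{equation}
\end{lemma}

\begin{proof}
If $f,h\in H^1(\mc{S}^\epsilon)$ and $f$ has constant trace, then
$\iint J(f,h)=0$. Indeed, by density we may take $h$ smooth and zero
for large $y$, and integration by parts leaves
$\int_0^l(fh_x)(x,0)\,dx=0$.

Let $p_n=\max(-n|q|,\min(p,n|q|))$. Up to additive constants, $p_n$
and $q$ belong to $H^1(\mc{S}^\epsilon)$, and $p_n$ has zero trace by
\eqref{eq:trace}. Where $|p|<n|q|$ we have $p_n=p$. Elsewhere
$p_n=\pm nq$, so $J(p_n,q)=0$ almost everywhere there. Thus
$$
0=\iint J(p_n,q)=\iint_{\{|p|<n|q|\}}J(p,q)\ \longrightarrow\
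\iint_{\{q\ne0\}}J(p,q)=\iint J(p,q)
$$
as $n\to\infty$, by dominated convergence. Since $p_y=q_x$, we have
$$
|\nabla p|^2+|\nabla q|^2=(\Delta\theta)^2-2J(p,q),\qquad
(q_y-p_x)^2\le(\Delta\theta)^2-4J(p,q),
$$
and integration gives \eqref{eq:hessian}.
\end{proof}

Now define
$$
G(s)=\frac23-s+\frac{s^3}{3}=\frac{(s-1)^2(s+2)}{3},\qquad
W(p,q)=G\!\left(\sqrt{p^2+q^2}\right)+G(q)+p^2q .
$$
The first term of $W$ is the Modica-Mortola term. The other two form
the vertical component of the Jin-Kohn field.

\begin{lemma}\label{lem:trace}
We have $\displaystyle\int_0^lW(\nabla\theta(x,0))\,dx\le
\mc{F}^\epsilon[\theta;a,\delta]+\pi\epsilon$.
\end{lemma}

\begin{proof}
Suppose first that $v$ is smooth and zero for large $y$, with no
condition at $y=0$. Then $\rho=|\nabla\theta|$ is Lipschitz, and
almost everywhere $|\rho_y|\le|\nabla q|$ and
$\partial_yG(\rho)=-m\rho_y$. Using $p_y=q_x$ we find
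\begin{equation}\label{eq:identity}
\partial_x\left(p-\tfrac13p^3-pq^2\right)+\partial_yW(p,q)
=-m\,(\rho_y+q_y-p_x).
\end{equation}
Integrate over $\mc{S}^\epsilon$. The first term drops out by
periodicity, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
\int_0^lW(\nabla\theta(x,0))\,dx-l\,W(\epsilon,k)
\le\|m\|\,\bigl(\|\nabla q\|+\|q_y-p_x\|\bigr).
\end{equation}
Both sides depend continuously on $v\in H^2(\mc{S}^\epsilon)$. For the
left side this follows from the cubic growth of $W$ and the $L^3$
trace bound, and for the right side from \eqref{eq:m} and the $L^4$
embedding. So \eqref{eq:cs} holds for all $v\in H^2(\mc{S}^\epsilon)$.

For admissible $\theta$, Lemma~\ref{lem:hessian} bounds the right side
of \eqref{eq:cs} by
$2\|m\|\,\|\Delta\theta\|\le\mc{F}^\epsilon[\theta;a,\delta]$.
Finally, $W(\epsilon,k)=\frac23(1-k^3)\le\epsilon^2$ by Bernoulli's
inequality, and $l\epsilon^2=\pi\epsilon$.
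\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We evaluate $W$ on $y=0$ using \eqref{eq:trace}. On the Dirichlet
interval, $W=G(|q|)+G(q)$. This equals $2G(q)$ if $q\ge0$ and $4/3$ if
$q<0$, so it is nonnegative. On the Neumann interval,
$$
W=\frac43-|p|+\frac{|p|^3}{3}\ \ge\ \frac13+\frac{|p|^3}{6},
$$
because $s-s^3/6\le2\sqrt2/3<1$ for $s\ge0$. This interval has length
$\pi b$, and $p$ has integral $\pi$ over it. H\"older's inequality
therefore gives $\int_{al}^l|p|^3dx\ge\pi/b^2$. By
Lemma~\ref{lem:trace},
$$
\mc{F}^\epsilon[\theta;a,\delta]+\pi\epsilon\ \ge\
\frac{\pi b}{3}+\frac{\pi}{6b^2},
$$
which is \eqref{eq:main}.

Since $b+b+b^{-2}\ge3$, the energy is at least $\pi/2-\pi\epsilon$,
and hence at least $\pi/4$ for $\epsilon\le1/4$. If the energy is at
most $E_0$, then $2b+b^{-2}\le K$, where $K=6+6E_0/\pi$. Thus
$K^{-1/2}<b<K/2$, and we may take $\alpha_1=K^{-1/2}$ and
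$\alpha_2=K/2$.
\end{proof}

This completes the proof of the scaling law. We close with the
consequence mentioned in Section~\ref{sec:setup}.

\begin{corollary}\label{cor:core}
There is $c>0$ such that, for all small $\epsilon$, every admissible
triple with $\mc{F}^\epsilon[\theta;a,\delta]\le E_0$ has energy at
least $c$ in $[al,l]\times[0,1]$.
\end{corollary}

\begin{proof}
Otherwise there is a sequence of such triples along which both
$\epsilon$ and the energy in this rectangle tend to zero. Put
$d=\pi\alpha_1$. By Theorem~\ref{thm:lower} and periodicity, we
eventually have $q(x,0)=0$ on $(-d,0)$ and $p(x,0)=0$ on $(0,d)$. By
\eqref{eq:hessian} and the bound on $\|m\|$, the gradients
$\nabla\theta$ are bounded in $H^1((-d,d)\times(0,1))$. A subsequence
converges, weakly in $H^1$ and strongly in $L^4$, to a field
$(\bar p,\bar q)$ with the same boundary conditions.

For $x<0$ this field has zero curl, zero divergence and unit length.
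So there $\bar p-i\bar q$ is holomorphic with constant modulus, and
hence constant. The trace of $\bar p$ is therefore a constant $\pm1$
on $(-d,0)$ and zero on $(0,d)$. This is impossible, since the trace of
an $H^1$ function lies in $H^{1/2}(-d,d)$ and a step function does
not.
\end{proof}

\end{document}
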